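# A SHORT PROOF OF UNIQUENESS OF THE MAXIMAL ENTROPY MEASURE ON ESSENTIAL SPANNING FORESTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffield proved that on a connected, amenable, quasitransitive graph, the uniform spanning forest is the only measure of maximal specific entropy among the laws of essential spanning forests that are invariant under a quasitransitive group. We deduce this theorem from a Chernoff bound for the uniform spanning tree of a finite graph. The proof uses no Gibbs property, no information about ends of trees and no random walks. Its only nontrivial input about spanning trees is the classical negative correlation of two edges. It also gives a quadratic lower bound for the entropy deficit of any other invariant measure.

## 1. Introduction.

### 1.1. *Statement of result.*

Let $G$ be an infinite, connected, locally finite graph. We identify spanning subgraphs with their edge sets. A spanning subgraph $F$ is an *essential spanning forest* if it has no cycles and no finite components. Write $\Omega$ for the set of these forests, equipped with the product $\sigma$-field.

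A group $\Gamma\subset\operatorname{Aut}(G)$ is *quasitransitive* if it has finitely many orbits of vertices, and $G$ is *quasitransitive* if such a group exists. The graph $G$ is *amenable* if it is the increasing union of finite connected induced subgraphs $G_n=(V_n,E_n)$ with

$$|\partial G_n|/|V_n|\to0 .$$

Here $\partial G_n$ consists of the vertices of $V_n$ that have a neighbor outside $V_n$. Let $T_n$ be a uniformly chosen spanning tree of $G_n$. The law of $T_n$ converges weakly to an $\operatorname{Aut}(G)$-invariant measure $\mu_G$ on $\Omega$, called the (free) *uniform spanning forest* (see [10] or Lemma 2.2 below).

Let $H$ denote Shannon entropy. For a probability measure $\mu$ on $\Omega$ and a sample $F$ from $\mu$, put

$$H_n(\mu)=H(F\cap E_n),\qquad h(\mu)=\limsup_{n\to\infty}\frac{H_n(\mu)}{|V_n|}.$$

The number $h(\mu)$ is the *specific entropy* of $\mu$. For the invariant measures considered here the upper limit is known to be a limit, but we will not need this.

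Among the probability measures on $\Omega$ that are invariant under at least one quasitransitive group, let $\mathcal E_G$ be the set of maximizers of $h$. The first assertion below is Theorem 1.1 of Sheffield [13]. The second is the form in which we prove it.

**Theorem 1.1.** *Let $G$ be connected, amenable and quasitransitive. Then $\mathcal E_G=\{\mu_G\}$. More precisely, for each quasitransitive group $\Gamma$ and each finite nonempty set $A$ of edges, there is a constant $c>0$ such that every $\Gamma$-invariant probability measure $\mu$ on $\Omega$ satisfies*

$$h(\mu)\le h(\mu_G)-c\,\bigl(\mu(A\subset F)-\mu_G(A\subset F)\bigr)^2. \tag{1}$$

### 1.2. *Historical overview.*

Burton and Pemantle [2] stated the uniqueness theorem for $\Gamma\cong\mathbb Z^d$. Lyons [8] found that their proof of uniqueness was incorrect. He showed that $\mu_G$ maximizes entropy in the amenable quasitransitive setting and left uniqueness open.

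Sheffield's proof [13], the only complete one we know of, works with the infinite forest. It derives a weak Gibbs property for entropy maximizers and uses the fact that each tree has at most two ends. Three resampling arguments then treat forests with at most one two-ended tree, relying on the agreement of the free and wired limits. Finally, an estimate based on Wilson's algorithm excludes forests with several two-ended trees.

We work in the finite graph $G_n$ instead. Adding fewer than $|\partial G_n|$ edges turns $F\cap E_n$ into a spanning tree of $G_n$. If $\mu$ has maximal entropy, this random tree has almost the entropy of $T_n$. A Chernoff bound then forces it to contain each local pattern with almost the same frequency as $T_n$, and this determines $\mu$. The added edges are free to join different infinite trees of $F$, so connections through infinity, which caused the difficulty in [2], play no role.

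The ingredients have the following sources.

- The correlation inequality of Lemma 2.1 and its proof are due to Feder and Mihail [6]; see also [11].
- That negative association yields Chernoff bounds is well known [5]. Pemantle and Peres [12] proved Gaussian concentration for all Lipschitz functions of a uniform spanning tree, which is more than we need.
- The passage from concentration to an entropy inequality is standard [1]. It was used in [3, 4] to prove uniqueness of equilibrium states for spin systems on $\mathbb Z^d$. These papers are the closest to ours in method.
- Bounding the entropy cost of changing few edges by a sum of binomial coefficients is a device from [2, 8].

Our contribution is to combine these ideas into a proof of Theorem 1.1. We assume none of the lemmas of [13], and the maximality of $h(\mu_G)$ is proved along the way.

From now on, $G$ is connected, amenable and quasitransitive, and the sequence $G_n$ is fixed as above. In particular, $G$ has bounded degrees.

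## 2. Background results.

We quote two textbook facts. Let $T$ be a uniform spanning tree of a finite connected multigraph $K$. The first fact follows from Kirchhoff's formula and Rayleigh's monotonicity law [9, Chapter 4]: for distinct edges $e$ and $f$,

$$\mathbb P(e\in T,\ f\in T)\le\mathbb P(e\in T)\,\mathbb P(f\in T). \tag{2}$$

The second is Hoeffding's lemma [7]: if a random variable $X$ takes values in $[0,1]$, then

$$\mathbb E e^{\lambda X}\le e^{\lambda\mathbb EX+\lambda^2/8}\qquad(\lambda\in\mathbb R). \tag{3}$$

Note also that conditioning on $f\in T$ gives the uniform spanning tree of $K$ with $f$ contracted, and conditioning on $f\notin T$ gives that of $K$ with $f$ deleted.

The next two lemmas are known. We include their proofs to keep the paper self-contained.

**Lemma 2.1** (Feder and Mihail). *Let $A$ be a set of edges of $K$, and let $g$ be an increasing real function of $T\setminus A$. Then*

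$$\mathbb E\bigl[g\,\mathbf 1_{\{A\subset T\}}\bigr]\le\mathbb E[g]\;\mathbb P(A\subset T).$$

*Proof.* We may assume that $\mathbb P(A\subset T)>0$. By contracting the edges of $A$ one at a time, we reduce to the case $A=\{e\}$. Write $\mathbb P'=\mathbb P(\,\cdot\mid e\in T)$. We prove $\mathbb E'g\le\mathbb Eg$ by induction on the number of edges of $K$. Let $D$ be the set of edges $f$ with $0<\mathbb P'(f\in T)<1$.

If $D$ is empty, then $\mathbb P'$ is concentrated on a single tree $t$. By (2), every edge of $t\setminus\{e\}$ belongs to $T$ with $\mathbb P$-probability one. Hence $g(T)\ge g(t)=\mathbb E'g$ almost surely.

Suppose that $D$ is nonempty. Since $|T\cap D|$ is constant under $\mathbb P'$, the $\mathbb P'$-covariances of $g$ with the indicators $\mathbf 1_{\{f\in T\}}$, $f\in D$, sum to zero. Choose $f\in D$ for which the covariance is nonnegative, so that

$$a:=\mathbb E'[g\mid f\in T]\ \ge\ b:=\mathbb E'[g\mid f\notin T].$$

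By (2), $p':=\mathbb P'(f\in T)$ is at most $p:=\mathbb P(f\in T)$. Therefore

$$\mathbb E'g=p'a+(1-p')b\le pa+(1-p)b\le p\,\mathbb E[g\mid f\in T]+(1-p)\,\mathbb E[g\mid f\notin T]=\mathbb Eg .$$

The last inequality is the induction hypothesis, applied to $K$ with $f$ contracted and to $K$ with $f$ deleted. □

**Lemma 2.2** (Pemantle). *The law of $T_n$ converges weakly to an $\operatorname{Aut}(G)$-invariant probability measure $\mu_G$ on $\Omega$.*

*Proof.* Fix a finite edge set $A$ and a finite connected subgraph $K$ of $G$ containing it. Attaching a pendant edge to $K$ does not change $\mathbb P(A\subset T)$. Adding an edge $e$ between vertices of $K$ cannot increase it, because the old law is the new law conditioned on $e\notin T$, and Lemma 2.1 applies to the set $\{e\}$ with $g=\mathbf 1_{\{A\subset T\}}$.

Thus $\mathbb P(A\subset T_n)$ converges to the infimum of $\mathbb P(A\subset T)$ over all such $K$. This infimum is unchanged when an automorphism is applied to $A$. Inclusion–exclusion gives weak convergence to an invariant measure. Almost surely, a sample from the limit contains no cycle and has an edge leaving each finite nonempty vertex set, since each of these countably many local conditions holds for $T_n$ when $n$ is large. □

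## 3. Proof of the main result.

### 3.1. *Entropy of a random spanning tree.*

**Lemma 3.1.** *Let $K$ be a finite connected graph with $\tau$ spanning trees, and let $T$ be a uniform one. Let $A_1,\dots,A_m$ be pairwise disjoint sets of edges, where $m\ge1$, and put $N(t)=\#\{j:A_j\subset t\}$. Then every random spanning tree $S$ of $K$ satisfies*

$$H(S)\le\log\tau-\frac2m\bigl(\mathbb EN(S)-\mathbb EN(T)\bigr)^2 .$$

*Proof.* Fix $\lambda\in\mathbb R$. Put $X_j=\mathbf 1_{\{A_j\subset T\}}$ and $Z_j=e^{\lambda(X_1+\dots+X_j)}$, with $Z_0=1$. For either sign of $\lambda$, the quantity $(e^\lambda-1)Z_{j-1}$ is an increasing function of $T\setminus A_j$. By Lemma 2.1,

$$\mathbb EZ_j=\mathbb EZ_{j-1}+\mathbb E\bigl[(e^\lambda-1)Z_{j-1}X_j\bigr]\le\mathbb EZ_{j-1}\,\bigl(1+(e^\lambda-1)\mathbb EX_j\bigr)=\mathbb EZ_{j-1}\;\mathbb Ee^{\lambda X_j}.$$

Iterating and applying (3), we obtain

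$$\mathbb Ee^{\lambda N(T)}\le e^{\lambda\mathbb EN(T)+m\lambda^2/8}.$$

Let $\nu$ be the law of $S$. Jensen's inequality, with the sum taken over spanning trees $t$ of $K$, gives

$$H(S)+\lambda\mathbb EN(S)=\mathbb E\log\frac{e^{\lambda N(S)}}{\nu(S)}\le\log\sum_te^{\lambda N(t)}\le\log\tau+\lambda\mathbb EN(T)+\frac{m\lambda^2}8 .$$

Now take $\lambda=4\bigl(\mathbb EN(S)-\mathbb EN(T)\bigr)/m$. □

### 3.2. *From finite trees to essential forests.*

Let $\tau_n$ be the number of spanning trees of $G_n$, and let $b_n$ be the number of subsets of $E_n$ with at most $|\partial G_n|$ elements. For $0<x<1$ we have $b_nx^{|\partial G_n|}\le(1+x)^{|E_n|}$, so that $\log b_n\le|\partial G_n|\log(1/x)+x|E_n|$. Since $|E_n|=O(|V_n|)$ and $x$ is arbitrary,

$$\log b_n=o(|V_n|). \tag{4}$$

We will use the following observation twice.

> $(*)$ If $F$ is an essential spanning forest of $G$, or a spanning tree of $G_\ell$ with $\ell>n$, then every spanning tree of $G_n$ that contains $F\cap E_n$ has fewer than $|\partial G_n|$ further edges.

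Indeed, each vertex of $V_n$ is joined to $\partial G_n$ by a path in $F$, and this path uses only edges of $E_n$ until it first reaches $\partial G_n$. So the forest $(V_n,F\cap E_n)$ has at most $|\partial G_n|$ components.

**Lemma 3.2.** *For every $n$, we have $H_n(\mu_G)\ge\log\tau_n-\log b_n$.*

*Proof.* Take $\ell>n$ and condition on $U=T_\ell\setminus E_n$. Then $T_\ell\cap E_n$ is uniform on the family $\mathcal C$ of sets $C\subset E_n$ for which $U\cup C$ is a spanning tree of $G_\ell$.

Let $t$ be any spanning tree of $G_n$. Then $U\cup t$ is a connected spanning subgraph of $G_\ell$, and $U$ has no cycles. Hence $U$ extends to a spanning tree inside $U\cup t$, which means that $t$ contains some $C\in\mathcal C$. By $(*)$, each $C\in\mathcal C$ lies in at most $b_n$ trees $t$. Thus $|\mathcal C|\ge\tau_n/b_n$, and

$$H(T_\ell\cap E_n)\ge H(T_\ell\cap E_n\mid U)\ge\log\tau_n-\log b_n .$$

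Let $\ell\to\infty$. □

*Proof of Theorem 1.1.* Fix $\Gamma$ and $A$. Choose a maximal family $A_1,\dots,A_{m_n}$ of pairwise disjoint $\Gamma$-translates of $A$ contained in $E_n$.

We first check that $m_n$ is of order $|V_n|$. By quasitransitivity, there are $r$ and $M$ such that every ball of radius $r$ in $G$ contains a translate of $A$ and has at most $M$ vertices. If $v\in V_n$ is at distance more than $r$ from $\partial G_n$, then the ball of radius $r$ about $v$ lies in $G_n$. By maximality, it contains an edge of some $A_j$. Hence $|V_n|\le M(|\partial G_n|+2|A|m_n)$. With $c=1/(2M|A|)$, it follows that

$$2m_n\ge c\,|V_n|\qquad\text{for all large }n. \tag{5}$$

For such $n$, define

$$N_n(t)=\#\{j:A_j\subset t\},\qquad p_n=\mathbb EN_n(T_n)/m_n\in[0,1].$$

Note that $p_n$ does not depend on any measure on $\Omega$.

Now let $\mu$ be $\Gamma$-invariant, let $F$ have law $\mu$, and write $q(\mu)=\mu(A\subset F)$. Extend $F\cap E_n$ to a spanning tree $S_n$ of $G_n$ by any fixed rule. By $(*)$, fewer than $|\partial G_n|$ edges are added. The forest $F\cap E_n$ is determined by $S_n$ and the set of added edges, so

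$$H_n(\mu)\le H(S_n)+\log b_n .$$

Each added edge belongs to at most one $A_j$, and $\mathbb EN_n(F)=m_nq(\mu)$ by invariance. Therefore

$$\bigl|\mathbb EN_n(S_n)-m_nq(\mu)\bigr|\le|\partial G_n| .$$

Applying Lemma 3.1 to $S_n$, and using $|q(\mu)-p_n|\le1$, we get

$$H_n(\mu)\le\log\tau_n-2m_n\bigl(q(\mu)-p_n\bigr)^2+4|\partial G_n|+\log b_n .$$

Combining this with Lemma 3.2, (4) and (5) gives

$$\frac{H_n(\mu)}{|V_n|}\le\frac{H_n(\mu_G)}{|V_n|}-c\,\bigl(q(\mu)-p_n\bigr)^2+o(1). \tag{6}$$

The measure $\mu_G$ is itself $\Gamma$-invariant, so we may take $\mu=\mu_G$ in (6). This shows that $p_n\to q(\mu_G)$. For general $\mu$, taking upper limits in (6) now proves (1).

Finally, the probabilities of the events $\{A\subset F\}$, with $A$ finite and nonempty, determine a probability measure on $\Omega$. So if $\mu\ne\mu_G$ is invariant under some quasitransitive group, then (1) gives $h(\mu)<h(\mu_G)$. Hence $\mathcal E_G=\{\mu_G\}$. □
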